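\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\be}{\boldsymbol{\epsilon}}
\newcommand{\fd}{f^\dagger}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\title{Sharp minimax rates in linear statistical inverse learning\\ with stable and unstable projections}
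\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear inverse problems with random design in which smoothness $s$ and ill-posedness $t$ are measured on a nested family of finite-dimensional subspaces. Helin obtained an asymptotic convergence rate in this model, assuming that $2s>t-1$ and that the least squares projections onto the subspaces are uniformly bounded. We first show that his estimator attains this rate for all $s>0$. We then remove the boundedness assumption. For any polynomial growth of the projections, including the unrestricted case, we determine the worst-case minimax risk up to constants, for every smoothness, sample size and noise level, zero noise included. In the unrestricted case uniformly consistent estimation is possible if and only if $s\ge t/2$. The rate is logarithmic at $s=t/2$ and has a second phase transition at $s=t$. The rates are attained by a multilevel projection method that is linear in the observations and does not use the design measure.
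\end{abstract}

\noindent\textbf{Key words.} Inverse learning, regularization by projection, random design, multilevel methods, minimax rates.

\noindent\textbf{AMS subject classifications.} 62G08, 62C20, 65J20, 68Q32.

\section{Introduction}

In statistical inverse learning, an element of a Hilbert space is reconstructed from noisy values of its image under a smoothing operator, taken at points drawn from an unknown distribution. Blanchard and M\"ucke \cite{BM} found the optimal rates when smoothness is expressed through the spectrum of the normal operator. Helin \cite{H} developed a counterpart for regularization by projection, in which all assumptions refer to a fixed family of discretization spaces.

The rate in \cite{H} is subject to three restrictions. The unknown must be smooth enough relative to the degree of ill-posedness. The noise level is fixed while the sample size tends to infinity. Most importantly, the least squares projections onto the discretization spaces must be uniformly bounded, a property that can fail for ill-posed problems \cite{Se,Ki}. In this paper we find the minimax risk without any of these restrictions.

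We use the model of \cite{H}. Let $\cH$ be a real, separable, infinite-dimensional Hilbert space. Let $H_k$ be a reproducing kernel Hilbert space of measurable functions on a Borel set $\dom\subset\R^d$, with $k(x,x)\le1$. The forward operator $A:\cH\to H_k$ is known, linear, compact and injective, with $\norm A\le1$. We observe
\begin{equation}\label{eq:model}
(x_i,y_i),\qquad y_i=(A\fd)(x_i)+\delta\epsilon_i,\qquad i=1,\dots,N,
\end{equation}
where $\delta\ge0$ and the variables $x_i\sim\nu$ and $\epsilon_i\sim\mathcal N(0,1)$ are independent. With $\varphi(x)=A^*k(x,\cdot)$ we have $(Af)(x)=\ip f{\varphi(x)}$ and $\norm{\varphi(x)}\le1$. The normal operator is $B_\nu=\int\varphi\otimes\varphi\,d\nu$.

Fix an orthonormal basis $(e_j)_{j\ge1}$ of $\cH$. Let $P_m$ be the orthogonal projection onto $V_m=\operatorname{span}\{e_1,\dots,e_m\}$, with $P_0=0$ and $P_m^\perp=I-P_m$. These are exactly the admissible subspaces of \cite{H}. For $s,R_0>0$ the source set is
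\[
\Theta(s,R_0)=\{f\in\cH:\ \norm{P_m^\perp f}\le R_0(m+1)^{-s}\text{ for all }m\ge0\}.
\]
Let $\lambda_m$ be the smallest eigenvalue of $P_mB_\nu|_{V_m}$, and let $Q_m=(P_mB_\nu P_m)^+B_\nu$ be the least squares projection onto $V_m$, where ${}^+$ denotes the pseudoinverse. For fixed $D_1,D_2>0$ we consider the design measures
\begin{equation}\label{eq:class}
\cP(t,\kappa)=\{\nu:\ \lambda_m\ge D_1m^{-t}\ \text{ and }\ \norm{Q_mP_m^\perp}\le D_2m^\kappa\ \text{ for all }m\ge1\}.
\end{equation}
The class $\cP^>(t,D_1)\cap\cP^\times(D_2)$ of \cite{H} is $\cP(t,0)$. At the other end, the first condition in \eqref{eq:class} implies the second with $\kappa=t/2$ and $D_2=D_1^{-1/2}$; see Lemma~\ref{lem:Q}. Thus $\kappa=t/2$ covers the case in which nothing is assumed about $Q_m$. Since $\sum_m\lambda_m\le\tr B_\nu\le1$, the class is empty unless $t>1$ and $D_1\zeta(t)\le1$, where $\zeta$ is the Riemann zeta function. The full parameter range, assumed from now on, is therefore
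\[
s>0,\qquad t>1,\qquad 0\le\kappa\le t/2,\qquad D_1\zeta(t)\le1 .
\]
Throughout, we write
\[
\sigma=\frac{\delta}{R_0\sqrt N}.
\]
The constants $c,C>0$, and those implied by $\lesssim$ and $\asymp$, depend only on $s,t,\kappa,D_1,D_2$ and the moment exponent $p$.

Our first result concerns the estimator of \cite{H}. Let $f_{m,N}$ be the minimum-norm minimizer of $\sum_i(y_i-(Af)(x_i))^2$ over $V_m$. Let $g_{m,N}^R=f_{m,N}$ if $\norm{f_{m,N}}\le R$, and $g_{m,N}^R=0$ otherwise.

\begin{theorem}\label{thm:ls}
Let $\nu\in\cP(t,0)$ and $\fd\in\Theta(s,R_0)$. If $0<\eta<1$ and $\log(4/\eta)\le\frac18\sqrt{N\lambda_m/m}$, then with probability at least $1-\eta$,
\begin{equation}\label{eq:lsprob}
\norm{f_{m,N}-\fd}\le2(1+D_2)R_0m^{-s}+8\log\Big(\frac4\eta\Big)\,\delta\sqrt{\frac m{N\lambda_m}} .
\end{equation}
Moreover, let $\delta,p>0$ and $m=\lceil\sigma^{-2/(2s+t+1)}\rceil$, and let $R\ge2R_0$ be bounded by a fixed polynomial in $N$. Then for every $s>0$,
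\begin{equation}\label{eq:lsexp}
\limsup_{N\to\infty}\ \sup_{\nu\in\cP(t,0)}\ \sup_{\fd\in\Theta(s,R_0)}
\frac{(\E\norm{g_{m,N}^R-\fd}^p)^{1/p}}{R_0\,\sigma^{2s/(2s+t+1)}}\le C .
\end{equation}
\end{theorem}

Since $\lambda_m\le1/m$, the hypothesis on $\eta$ is weaker than the hypothesis $\log(8/\eta)\le\sqrt N\lambda_m/12$ of \cite[Theorem 1.2]{H}. The required sample size drops from order $m^{2t}$ to order $m^{t+1}$. The bound \eqref{eq:lsexp} is \cite[Theorem 1.3]{H} without the condition $2s-t+1>0$.

Our main results are non-asymptotic and hold for all $\kappa$. To state them, for $s>\kappa$ we distinguish four cases and define an exponent $\beta$:
\begin{equation}\label{eq:beta}
\begin{array}{lll}
\text{(I)}&\kappa(2s-1)\le s(t-1):&\beta=\dfrac{2s(s-\kappa)}{(2s+1)(s-\kappa)+st},\\[3mm]
\text{(II)}&\kappa(2s-1)>s(t-1),\ s<t:&\beta=\dfrac{s-\kappa}{s+t-2\kappa},\\[3mm]
\text{(III)}&\kappa(2s-1)>s(t-1),\ s>t:&\beta=\dfrac{s(2s-t)}{2s^2+s-t},\\[3mm]
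\text{(IV)}&\kappa(2s-1)>s(t-1),\ s=t:&\beta=\dfrac12 .
\end{array}
\end{equation}
Put $\omega(\sigma)=\sigma^\beta$ in cases (I)--(III) and $\omega(\sigma)=\sigma^{1/2}\log^{1/4}(e+1/\sigma)$ in case (IV), with $\omega(0)=0$. With $N_*=\min\{N,\sigma^{-2}\}$, the rate is
\begin{equation}\label{eq:psi}
\psi_N=\begin{cases}
\min\{1,\ \omega(\sigma)+N^{-(s-\kappa)/t}\}&\text{if }s>\kappa,\\
\log^{-1/2}(e+N_*)&\text{if }s=\kappa=t/2,\\
1&\text{if }s\le\kappa\text{ and }s<t/2 .
\end{cases}
\end{equation}

\begin{theorem}\label{thm:upper}
Let $p>0$. For every forward operator $A$ and all $N\ge1$, $\delta\ge0$ and $R_0>0$, the estimator $\hat f_N$ constructed in section~\ref{sec:exp} satisfies
\[
\sup_{\nu\in\cP(t,\kappa)}\ \sup_{\fd\in\Theta(s,R_0)}\big(\E\norm{\hat f_N-\fd}^p\big)^{1/p}\le CR_0\psi_N .
\]
The estimator is linear in $(y_i)$ and does not depend on $\nu$.
\end{theorem}

\begin{theorem}\label{thm:lower}
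Let $p>0$ and $D_1\zeta(t)<1$. For all $N\ge1$, $\delta\ge0$ and $R_0>0$ there are a kernel $k$, a forward operator $A$ and a measure $\nu\in\cP(t,\kappa)$ such that
\[
\inf_{\hat f}\ \sup_{\fd\in\Theta(s,R_0)}\big(\E\norm{\hat f-\fd}^p\big)^{1/p}\ge cR_0\psi_N .
\]
The infimum is over all estimators, including those that use $\nu$.
\end{theorem}

By the \emph{worst-case minimax risk} we mean $\sup_A\inf_{\hat f}\sup_{\nu,\fd}(\E\norm{\hat f-\fd}^p)^{1/p}$. The two theorems show that it is of order $R_0\psi_N$. The endpoints $\kappa=0$ and $\kappa=t/2$ read as follows.

\begin{corollary}\label{cor:main}
Let $D_1\zeta(t)<1$.
\begin{itemize}
\item[(i)] Over the class $\cP(t,0)$ of \cite{H}, the worst-case minimax risk is of order
\[
R_0\min\Big\{1,\ \Big(\frac\delta{R_0\sqrt N}\Big)^{\frac{2s}{2s+t+1}}+N^{-s/t}\Big\},
\]
uniformly in $N\ge1$, $\delta\ge0$ and $R_0>0$.
\item[(ii)] Assume only that $\lambda_m\ge D_1m^{-t}$ for all $m$. For fixed $\delta,R_0>0$ and $N\to\infty$, the order of the worst-case minimax risk is given by the following table.
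\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c|c|c}
s<t/2&s=t/2&t/2<s<t&s=t&s>t\\\hline
1&(\log N)^{-1/2}&N^{-\frac{2s-t}{4s}}&(N/\log N)^{-1/4}&N^{-\frac{s(2s-t)}{2(2s^2+s-t)}}
\end{array}
\]
\end{itemize}
\end{corollary}

\begin{remark}
The supremum over $A$ is needed. Remark~\ref{rem:counter} gives an operator that meets the assumptions of \cite[Theorem 1.4]{H} and admits a polynomially faster rate than the lower bound stated there. That bound therefore does not hold for each fixed $A$, and we do not use it.

The operator in Theorem~\ref{thm:lower} depends on $N$ and $\sigma$. This can be avoided if $A$ is only required to be compact as a map into $L^2(\nu)$, which is automatic when $\norm\varphi\le1$. Indeed, the proof of Theorem~\ref{thm:upper} uses no property of $A$ beyond $\norm\varphi\le1$. If $\varphi$ is a Borel isomorphism from $[0,1]$ onto the unit ball of $\cH$, then every experiment in section~\ref{sec:lower} arises from a discrete measure $\nu$. This single operator is then least favourable for all parameters.
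\end{remark}

Three ideas enter the upper bound. First, we fit the data at a fine level but report only a coarse projection of the fit. Second, the bound $\tr B_\nu\le1$ limits the number of directions in which $Q_m$ can be large, so that different directions should be fitted at different levels. This produces cases (II)--(IV). Third, we do not require the empirical normal operator to be well conditioned. We only require its ill-conditioned part to be small on each fixed vector, and we remove the resulting error with fresh data. This avoids any logarithmic loss at low noise.

\subsection{Literature overview}

The role of the projections $Q_m$ in deterministic regularization goes back to Natterer \cite{Na} and Seidman \cite{Se}; see also \cite{Ki}. Optimal statistical rates for discretized problems are usually derived under a link condition, which compares the operator with the smoothness scale \cite{MP,CR}. Under such a condition, Cardot and Johannes \cite{CJ} obtain the exponent in \eqref{eq:lsexp} for a thresholded projection estimator in functional linear regression. Inverse learning in Hilbert scales is treated in \cite{RM}. The survey \cite{AHM} includes projection methods in Hilbert scales, and \cite{RBHR} studies sparsity penalties. To our knowledge, neither the rates for $\kappa>0$ nor the noise-uniform rate of Corollary~\ref{cor:main}(i) have appeared before.

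For a fixed design law and an ellipsoid, Pathak, Wainwright and Xiao \cite{PWX} characterize the minimax risk by a variational formula involving the expected inverse of a random matrix. Here the design law is unknown and ranges over \eqref{eq:class}, and the rate is explicit. Low-noise linear regression is studied under other assumptions in \cite{BBG,AL}.

Several of our tools have earlier sources. Theorem~\ref{thm:ls} uses the standard normalization of the Gram matrix, as in \cite{CDL}. Correcting the residual on independent samples of growing size is an idea from randomized approximation, due to Wasilkowski and Wo\'zniakowski \cite{WW} and sharpened by Krieg \cite{Kr}. There the sampling density is chosen by the user. Fitting on a larger space and keeping the coarse coordinates also occurs in operator learning \cite{CS}. Lemma~\ref{lem:gamma} is a mean-square version of the argument behind the Davis--Kahan theorem \cite{DK}. The lower bound applies Assouad's method \cite{Ts} to a new family of designs.

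Section~\ref{sec:prelim} collects preliminary facts. Section~\ref{sec:conc} contains the concentration estimates and the proof of \eqref{eq:lsprob}. The bounds in expectation are proved in section~\ref{sec:exp} and the lower bound in section~\ref{sec:lower}. Section~\ref{sec:concl} concludes.

\section{Mathematical preliminaries}\label{sec:prelim}

Dividing the data by $R_0$, we assume from now on that $R_0=1$, so that $\sigma=\delta/\sqrt N$. We call $1,2,4,\dots$ \emph{dyadic} and write $[x]$ for the largest dyadic number not exceeding $x\ge1$. For a random vector $Y$ we put $\norm Y_{L^p}=(\E\norm Y^p)^{1/p}$. Equip $\R^N$ with the inner product $N^{-1}\sum_iy_iy_i'$ and set
\[
A_Xf=(\ip f{\varphi(x_i)})_{i=1}^N,\qquad A_X^*\by=\frac1N\sum_{i=1}^Ny_i\varphi(x_i),\qquad B_X=A_X^*A_X .
\]
Then $\by=A_X\fd+\delta\be$, $\E B_X=B_\nu$ and $\tr B_X\le1$. Given the design $X=(x_i)$, the vector $\delta A_X^*\be$ is centred Gaussian with covariance $\sigma^2B_X$.

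\begin{theorem}[{\cite{PS}, in the form of \cite[Proposition 2]{CD}}]\label{thm:PS}
Let $\xi,\xi_1,\dots,\xi_N$ be i.i.d.\ in a separable Hilbert space, with $\E\norm{\xi-\E\xi}^r\le\frac12r!\,v^2L^{r-2}$ for all integers $r\ge2$. For $0<\eta<1$, with probability at least $1-\eta$,
\[
\Big\|\frac1N\sum_{i=1}^N\xi_i-\E\xi\Big\|\le2\log\Big(\frac2\eta\Big)\Big(\frac LN+\frac v{\sqrt N}\Big).
\]
The moment condition holds if $\norm\xi\le L/2$ and $\E\norm\xi^2\le v^2$.
\end{theorem}

The next lemma turns \eqref{eq:class} into an operator inequality on all of $\cH$. Define
\[
\alpha_m=\tfrac14D_1m^{-t},\qquad\mu_m=D_1(1+D_2)^2m^{2\kappa-t},\qquad\Sigma_m=B_\nu+\mu_mP_m^\perp .
\]

\begin{lemma}\label{lem:Q}
If $\lambda_m\ge D_1m^{-t}$, then $\norm{Q_m}\le D_1^{-1/2}m^{t/2}$. If $\nu\in\cP(t,\kappa)$, then
\begin{equation}\label{eq:Q}
\norm{g-Q_mg}\le(1+D_2)m^\kappa\norm{P_m^\perp g}\quad\text{for all }g\in\cH,\qquad\text{and}\qquad\Sigma_m\ge2\alpha_mI .
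\end{equation}
\end{lemma}

\begin{proof}
We have $Q_mP_m=P_m$ and $P_mB_\nu(I-Q_m)=0$. Thus $Q_m$ is the projection onto $V_m$ that is orthogonal for the form $\ip\cdot{B_\nu\,\cdot}$. Hence
\[
\lambda_m\norm{Q_mg}^2\le\ip{Q_mg}{B_\nu Q_mg}\le\ip g{B_\nu g}\le\norm g^2,
\]
which gives the first claim. The second follows from $g-Q_mg=P_m^\perp g-Q_mP_m^\perp g$. Finally,
\[
\norm g^2\le2\norm{Q_mg}^2+2\norm{g-Q_mg}^2\le2D_1^{-1}m^t\ip g{\Sigma_mg}.\qedhere
\]
\end{proof}

We also need some relations between the exponents. For $s>\kappa$, call a pair $(a,b)$ \emph{feasible} if
\begin{equation}\label{eq:feasible}
0\le a\le\frac1s,\qquad0\le b\le\frac1{s-\kappa},\qquad a+(2s-t)b\le2 .
\end{equation}

\begin{lemma}\label{lem:exponents}
In cases (II)--(IV) we have $2s>t$, and $b_0:=\frac{2s-1}{s(2s-t)}$ satisfies $\frac1s<b_0<\frac1{s-\kappa}$. Let
\[
(a,b)=\Big(\frac1s,\frac1{s-\kappa}\Big)\text{ in case (I)},\qquad(a,b)=\Big(\frac{t-2\kappa}{s-\kappa},\frac1{s-\kappa}\Big)\text{ in case (II)},
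\]
and $(a,b)=(1/s,b_0)$ in cases (III) and (IV). Then $(a,b)$ is feasible and $2/\beta=2+a+tb$.
\end{lemma}

\begin{proof}
Consider the identity
\[
2-\frac1s-\frac{2s-t}{s-\kappa}=\frac{s(t-1)-\kappa(2s-1)}{s(s-\kappa)} .
\]
In case (I) both sides are nonnegative, which gives feasibility. In the other cases they are negative. Then $2s>1$ and $s(t-1)<\frac t2(2s-1)$, so $2s>t$. Since $2-1/s=(2s-t)b_0$, negativity gives $b_0<1/(s-\kappa)$. It also gives $\frac{t-2\kappa}{s-\kappa}=2-\frac{2s-t}{s-\kappa}<\frac1s$. Further, $b_0>1/s$ because $t>1$. In cases (II)--(IV) the last constraint in \eqref{eq:feasible} is an equality. The formula for $\beta$ follows by substitution.
\end{proof}

\section{Concentration results}\label{sec:conc}

We begin with the least squares estimator. We compare it with $Q_m\fd$, because the residual of this comparison acts as centred noise.

\begin{proof}[Proof of \eqref{eq:lsprob}]
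Let $\bar B=P_mB_\nu|_{V_m}$ and $z(x)=\bar B^{-1/2}P_m\varphi(x)$. Then $\E\,z\otimes z=I$ on $V_m$, $\norm z^2\le1/\lambda_m$ and $\E\norm z^2=m$. Put $u=\log(4/\eta)>1$ and $\vartheta=\sqrt{m/(N\lambda_m)}$. By assumption $u\vartheta\le1/8$, so $1/(N\lambda_m)\le\vartheta^2\le\vartheta/8$.

Let $Z=N^{-1}\sum_iz(x_i)\otimes z(x_i)$. Apply Theorem~\ref{thm:PS} in the Hilbert--Schmidt norm with $L=2/\lambda_m$ and $v^2=m/\lambda_m$. With probability at least $1-\eta/2$,
\begin{equation}\label{eq:gram}
\norm{Z-I}\le4u\vartheta\le\tfrac12 .
\end{equation}
Let $h(x)=\ip{\fd-Q_m\fd}{\varphi(x)}$. On the event \eqref{eq:gram} the normal equations give
\[
f_{m,N}-Q_m\fd=\bar B^{-1/2}Z^{-1}\frac1N\sum_{i=1}^N\xi_i,\qquad\xi_i=(h(x_i)+\delta\epsilon_i)\,z(x_i).
\]
The $\xi_i$ are centred because $P_mB_\nu(I-Q_m)=0$. By \eqref{eq:Q}, $|h|\le\norm{\fd-Q_m\fd}\le\bar h:=(1+D_2)m^{-s}$. For $r\ge2$ we have $1\le\E|\epsilon_i|^r\le r!/2$, and hence
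\[
\E\norm{\xi_i}^r\le\tfrac12r!\,(\bar h+\delta)^r\,m\,\lambda_m^{-(r-2)/2}.
\]
A second application of Theorem~\ref{thm:PS} and a union bound give, with probability at least $1-\eta$,
\[
\norm{f_{m,N}-Q_m\fd}\le4u(\bar h+\delta)\Big(\frac1{N\lambda_m}+\vartheta\Big)\le8u\vartheta(\bar h+\delta)\le\bar h+8u\vartheta\delta .
\]
Adding $\norm{\fd-Q_m\fd}\le\bar h$ completes the proof.
\end{proof}

For the rest of this section and the next, let $\nu\in\cP(t,\kappa)$ and $\fd\in\Theta(s,1)$. Theorem~\ref{thm:upper} requires levels as large as $m\asymp N^{1/t}$, where $P_mB_X|_{V_m}$ may be singular with high probability. We therefore work with
\[
\widehat\Sigma_m=B_X+\mu_mP_m^\perp,
\]
the normal operator of least squares with a penalty on $P_m^\perp f$ only. Let $\Gamma_m$ be its spectral projection for the interval $[0,\alpha_m)$. Let $G_m$ be the inverse of $\widehat\Sigma_m$ on the range of $I-\Gamma_m$, extended by zero. Thus $G_m\widehat\Sigma_m=I-\Gamma_m$ and $0\le G_m\le\alpha_m^{-1}I$. The projection $\Gamma_m$ need not vanish, but it is small on each fixed vector.

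\begin{lemma}\label{lem:gamma}
For every deterministic $g\in\cH$ and every $p\ge2$,
\[
\E\norm{\Gamma_mg}^p\le\frac2{N\alpha_m}\norm g^p .
\]
\end{lemma}

\begin{proof}
Since $\norm{\Gamma_mg}\le\norm g$, it suffices to treat $p=2$. Let $\theta=\sup_{\norm g\le1}\norm{\Gamma_mg}_{L^2}\le1$. Given $\norm g\le1$, the vector $h=\Sigma_m^{-1}g$ is deterministic, and $\norm h\le(2\alpha_m)^{-1}$ by \eqref{eq:Q}. We have
\[
\Gamma_mg=\widehat\Sigma_m\Gamma_mh+\Gamma_m(B_\nu-B_X)h .
\]
The first term has norm at most $\alpha_m\norm{\Gamma_mh}$, so its $L^2$ norm is at most $\theta/2$. For the second term, independence and $\norm\varphi\le1$ give
\[
\E\norm{(B_\nu-B_X)h}^2\le\frac{\ip h{B_\nu h}}N\le\frac{\ip h{\Sigma_mh}}N\le\frac1{2N\alpha_m}.
\]
Hence $\theta\le\theta/2+(2N\alpha_m)^{-1/2}$, which is the claim.
\end{proof}

The bias at level $m$ is described by the operator $E_m=P_mG_mB_XP_m^\perp$. Indeed, $B_XP_m=\widehat\Sigma_mP_m$, and so
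\begin{equation}\label{eq:identity}
P_mG_mB_X=P_m-P_m\Gamma_mP_m+E_m .
\end{equation}
Define a diagonal operator by $\Lambda_me_j=(m/j)^{s/2}e_j$ for $j>m$ and $\Lambda_me_j=0$ for $j\le m$. Put
\[
F_m=m^{-s}E_m\Lambda_m,\qquad\tau_m=\tr(\Lambda_mB_X\Lambda_m).
\]

\begin{lemma}\label{lem:bias}
For every realization of the design the following hold.
\begin{itemize}
\item[(i)] $G_mB_XG_m\le\alpha_m^{-1}I$ and $\norm{E_m\fd}\lesssim m^{\kappa-s}$.
\item[(ii)] $E_m\fd=F_mw_m$ for some $w_m$ with $\norm{w_m}\lesssim1$.
\item[(iii)] $\norm{F_m}_\HS^2\lesssim m^{t-2s}\tau_m$ and $\sum_{m\text{ dyadic}}\tau_m\lesssim1$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $G_mB_XG_m+\mu_mG_mP_m^\perp G_m=G_m\le\alpha_m^{-1}I$. This gives the first claim, and also $\norm{\mu_mG_mP_m^\perp}\le\sqrt{\mu_m/\alpha_m}\lesssim m^\kappa$. Since $E_m=P_m(I-\Gamma_m-\mu_mG_m)P_m^\perp$, part (i) follows.

For (ii), take $w_m=m^s\sum_{j>m}(j/m)^{s/2}\ip\fd{e_j}e_j$. Summing over the blocks $2^im<j\le2^{i+1}m$ gives
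\[
\norm{w_m}^2\le m^{2s}\sum_{i\ge0}2^{(i+1)s}(2^im)^{-2s}\lesssim1 .
\]
For (iii), note that $\norm{E_m\Lambda_m}_\HS^2\le\norm{G_mB_X^{1/2}}^2\norm{B_X^{1/2}\Lambda_m}_\HS^2\le\tau_m/\alpha_m$. Finally,
\[
\sum_{m\text{ dyadic}}\tau_m=\sum_j\ip{e_j}{B_Xe_j}\sum_{m<j,\ m\text{ dyadic}}(m/j)^s\le\frac{\tr B_X}{1-2^{-s}}.\qedhere
\]
\end{proof}

\section{Expected reconstruction error}\label{sec:exp}

We first complete the proof of Theorem~\ref{thm:ls}.

\begin{proof}[Proof of \eqref{eq:lsexp}]
Let $Y=\norm{g_{m,N}^R-\fd}$. If $\norm{f_{m,N}}>R\ge2$, then $Y\le1\le\norm{f_{m,N}-\fd}$. Thus in all cases $Y\le\min\{\norm{f_{m,N}-\fd},R+1\}$. Put $r=m^{-s}+\sigma m^{(t+1)/2}$ and $u_0=\frac18\sqrt{D_1Nm^{-t-1}}$. By \eqref{eq:lsprob},
\[
\Prob\big(Y>Cr(1+u)\big)\le4e^{-u}\qquad\text{for }0\le u\le u_0 .
\]
Integrating this bound gives $\E Y^p\lesssim r^p+(R+1)^pe^{-u_0}$. For large $N$ we have $r\lesssim\sigma^{2s/(2s+t+1)}$. Since $u_0$ grows like $N^{s/(2s+t+1)}$, the last term decays faster than any power of $N$.
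\end{proof}

We turn to Theorem~\ref{thm:upper}. We may assume $p\ge2$, since for smaller $p$ the estimator for $p=2$ can be used.

The estimator is built from a correction step. The step is specified by dyadic numbers $n\le M$, a set $\cL$ of dyadic levels in $[n,M]$, and orthogonal projections $(\Pi_m)_{m\in\cL}$ with mutually orthogonal ranges and $\sum_{m\in\cL}\Pi_m=P_n$. The projections may depend on $X$, while $n$, $M$ and $\cL$ are deterministic. The step maps a current approximation $g$ to
\begin{equation}\label{eq:step}
\Phi(g)=P_ng+\sum_{m\in\cL}\Pi_mG_mA_X^*(\by-A_XP_ng).
\end{equation}
Thus the directions in the range of $\Pi_m$ are fitted at level $m$. Put $c_0=\frac{D_1}8\big(\frac{1-2^{-t/p}}2\big)^p<1$.

\begin{proposition}\label{prop:step}
Suppose that $M^t\le c_0N$ and that, for some $r>0$ and every design,
\begin{equation}\label{eq:bv}
n^{-2s}+\sum_{m\in\cL}\norm{\Pi_mE_m\fd}^2+\sigma^2\sum_{m\in\cL}m^t\rank\Pi_m\le r^2 .
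\end{equation}
Then $\norm{\Phi(g)-\fd}_{L^p}\le\frac12\norm{g-\fd}+Cr$ for every deterministic $g\in\cH$.
\end{proposition}

\begin{proof}
Let $u=\fd-P_ng$, so that $\norm u\le\norm{g-\fd}+n^{-s}$. For $m\ge n$ we have $\Pi_m=\Pi_mP_m$ and $E_mu=E_m\fd$. By \eqref{eq:identity},
\[
\Phi(g)-\fd=-P_n^\perp\fd-\sum_m\Pi_m\Gamma_mP_mu+\sum_m\Pi_mE_m\fd+\delta\sum_m\Pi_mG_mA_X^*\be .
\]
The first and third terms have norm at most $r$, the latter because the ranges of the $\Pi_m$ are orthogonal. By Lemma~\ref{lem:gamma} and the choice of $c_0$, the $L^p$ norm of the second term is at most
\[
\sum_{m\in\cL}\norm{\Gamma_mP_mu}_{L^p}\le\norm u\sum_{m\le M,\ m\text{ dyadic}}\Big(\frac{8m^t}{D_1N}\Big)^{1/p}\le\frac12\norm u .
\]
Given $X$, the last term is centred Gaussian. By Lemma~\ref{lem:bias}(i), its conditional second moment is
\[
\sigma^2\sum_m\tr(\Pi_mG_mB_XG_m\Pi_m)\le\sigma^2\sum_m\alpha_m^{-1}\rank\Pi_m\lesssim r^2 .
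\]
Its $L^p$ norm is therefore $\lesssim r$, by the equivalence of Gaussian moments.
\end{proof}

\begin{proposition}\label{prop:choice}
There is a map $\Phi$, either zero or of the form \eqref{eq:step}, which depends on neither $\nu$ nor $\fd$ and satisfies
\[
\norm{\Phi(g)-\fd}_{L^p}\le\tfrac12\norm{g-\fd}+C\psi_N\qquad\text{for all }g\in\cH .
\]
\end{proposition}

\begin{proof}
Whenever $\psi_N\gtrsim1$ we can take $\Phi=0$. This covers the last line of \eqref{eq:psi}. In the other cases we verify the hypotheses of Proposition~\ref{prop:step} with $r\lesssim\psi_N$.

\emph{The case $s=\kappa=t/2$.} If $N_*<c_0^{-2}$, take $\Phi=0$. Otherwise let $n=[N_*^{1/(4t+2)}]$ and $M=n^2$, and let $\cL$ contain all dyadic numbers in $[n,M]$. Then $nM^t\le N_*^{1/2}\le c_0N$ and $|\cL|\asymp\log(e+N_*)$. Put $\Pi_m=P_n$ for the first $m\in\cL$ that minimizes $\tau_m$, and $\Pi_m=0$ for the other levels. By Lemma~\ref{lem:bias}(ii) and (iii), this level satisfies $\norm{E_m\fd}^2\lesssim\tau_m\lesssim1/|\cL|$. The left side of \eqref{eq:bv} is thus
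\[
\lesssim n^{-2s}+|\cL|^{-1}+N_*^{-1/2}\lesssim\psi_N^2 .
\]

Now let $s>\kappa$ and $\rho=\omega(\sigma)+(c_0N)^{-(s-\kappa)/t}$. If $\rho>1$, take $\Phi=0$. Otherwise $\rho\lesssim\psi_N$, and we set
\[
n=[\rho^{-1/s}],\qquad M=[\rho^{-1/(s-\kappa)}].
\]
Then $M^t\le c_0N$, $n^{-s}\lesssim\rho$ and $\sigma\le\rho^{1/\beta}$. Lemma~\ref{lem:bias}(i) gives $\norm{E_M\fd}\lesssim\rho$.

\emph{Case (I).} Take $\cL=\{M\}$ and $\Pi_M=P_n$. By Lemma~\ref{lem:exponents}, $\sigma^2nM^t\le\sigma^2\rho^{2-2/\beta}\le\rho^2$, as required.

\emph{Cases (II)--(IV).} Let $m_0=[\rho^{-b_0}]$, so that $n\le m_0\le M$ by Lemma~\ref{lem:exponents}. Let $\cL$ contain all dyadic numbers in $[m_0,M]$, and put
\[
W^2=\sum_{m\in\cL}m^{2(t-s)},\qquad\rho_m=\frac{\rho\,m^{t-s}}W .
\]
We define decreasing orthogonal projections $U_m$, starting from $U_{m_0}=P_n$. For $m\in\cL$ with $m<M$, let $U_{2m}$ be the spectral projection of $U_mF_mF_m^*U_m$ for the interval $(\rho_m^2,\infty)$, and let $\Pi_m=U_m-U_{2m}$. Finally let $\Pi_M=U_M$. In words, a direction is passed to the next level if its bias may still exceed the threshold $\rho_m$. For $m<M$ the construction gives
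\[
\norm{\Pi_mF_m}\le\rho_m,\qquad\rank\Pi_{2m}\le\rank U_{2m}\le\rho_m^{-2}\norm{F_m}_\HS^2 .
\]
By Lemma~\ref{lem:bias}(ii),
\[
\sum_{m\in\cL}\norm{\Pi_mE_m\fd}^2\lesssim\sum_{m\in\cL}\rho_m^2+\norm{E_M\fd}^2\lesssim\rho^2 .
\]
The definition of $b_0$ gives $nm_0^{2s-t}\le\rho^{-2}$, and hence $nm_0^t\le W^2/\rho^2$. By Lemma~\ref{lem:bias}(iii),
\[
\sum_{m\in\cL}m^t\rank\Pi_m\lesssim nm_0^t+\sum_{m\in\cL}\frac{m^{2(t-s)}\tau_m}{\rho_m^2}\lesssim\frac{W^2}{\rho^2}.
\]
It remains to show that $\sigma W\lesssim\rho^2$. In case (II), $W\asymp M^{t-s}\asymp\rho^{2-1/\beta}$. In case (III), $W\asymp m_0^{t-s}\asymp\rho^{2-1/\beta}$. In both cases the claim follows from $\sigma\le\rho^{1/\beta}$. In case (IV) we may assume $\sigma>0$. Then $\rho\ge\sigma^{1/2}$ gives $W^2=|\cL|\lesssim\log(e+1/\sigma)$, and so $\sigma W\lesssim\omega(\sigma)^2\le\rho^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
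Let $J=\lfloor\sqrt{N/2}\rfloor$. Choose disjoint blocks of observations of sizes $N_j=\lfloor N/(2j^2)\rfloor$, $1\le j\le J$. This is possible because $\sum_j(2j^2)^{-1}<1$. Note that $N_j\ge N/(4j^2)$. Let $\Phi_j$ be the map of Proposition~\ref{prop:choice} for block $j$, with $N_j$ in place of $N$, and define
\[
\hat f_N=\Phi_1\circ\Phi_2\circ\dots\circ\Phi_J(0).
\]
This estimator is linear in $\by$. It is measurable, since its ingredients come from the Borel functional calculus. The input of $\Phi_j$ is independent of block $j$. Conditioning and Minkowski's inequality therefore give
\begin{equation}\label{eq:iteration}
\norm{\hat f_N-\fd}_{L^p}\le2^{-J}+C\sum_{j=1}^J2^{1-j}\psi_{N_j}.
\end{equation}
Let $\gamma=\max\{1,s\}$. Since $\beta<1$, it follows from \eqref{eq:psi} that, for fixed $\delta$,
\[
\psi_{N'}\le(N/N')^\gamma\psi_N\qquad\text{for }1\le N'\le N .
\]
Hence the sum in \eqref{eq:iteration} is at most $\psi_N\sum_j2^{1-j}(4j^2)^\gamma\lesssim\psi_N$. Since $\psi_1\ge1/2$, we also have $2^{-J}\lesssim N^{-\gamma}\le2\psi_N$.
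\end{proof}

\section{Minimax optimality}\label{sec:lower}

\subsection{Preliminaries}

We construct designs that observe differences between coefficients at consecutive dyadic scales. A vector for which all these differences vanish is visible at only one point of $\dom$, and that point is rarely sampled.

A \emph{system of chains} consists of a dyadic number $q$, an integer $1\le n\le q$ and, for each $1\le\ell\le n$, a length $L_\ell\ge0$ and positive numbers $h_{\ell,0},\dots,h_{\ell,L_\ell}$. We write
\[
q_i=2^iq,\qquad e_{\ell,i}=e_{q_i+\ell},\qquad m_\ell=q_{L_\ell},\qquad v_\ell=\sum_{i=0}^{L_\ell}h_{\ell,i}e_{\ell,i}.
\]
The \emph{chain indices} $q_i+\ell$, $0\le i\le L_\ell$, lie in $(q_i,q_{i+1}]$. They are distinct and larger than $1$.

\begin{proposition}\label{prop:chains}
Let $D_1\zeta(t)<1$. There is $\varepsilon>0$, depending only on $t,\kappa,D_1,D_2$, with the following property. Suppose that a system of chains satisfies, for some $C_0\ge1$,
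\begin{itemize}
\item[(a)] $\sum_{\ell:L_\ell\ge i}h_{\ell,i}^2\le C_0q_i^{-2s}$ for all $i\ge0$;
\item[(b)] $\norm{v_\ell}/h_{\ell,i}\le\varepsilon q_i^\kappa$ for all $\ell$ and $1\le i\le L_\ell$;
\item[(c)] $\sum_\ell\sum_{i=0}^{L_\ell}q_i^{-t}\norm{v_\ell}^2/h_{\ell,i}^2\le\varepsilon$;
\item[(d)] for each $\ell$, either $\norm{v_\ell}^2\le C_0\sigma^2m_\ell^t$ or $N\norm{v_\ell}^2/h_{\ell,0}^2\le C_0m_\ell^t$.
\end{itemize}
Then there are $k$, $A$ and $\nu\in\cP(t,\kappa)$ such that
\[
\inf_{\hat f}\sup_{\fd\in\Theta(s,1)}\norm{\hat f-\fd}_{L^p}\ge c\Big(\sum_\ell\norm{v_\ell}^2\Big)^{1/2},
\]
where $c$ depends also on $C_0$.
\end{proposition}

\begin{proof}
Fix $\theta\in(0,t-1)$ with $D_1\zeta(t-\theta)<1$, and put
\[
K=2^{t+1}D_1,\qquad\varepsilon=\min\Big\{2^{-\kappa}D_2,\ \frac{1-D_1\zeta(t-\theta)}{2K}\Big\}.
\]

\emph{Step 1: the model.} For each chain index define a vector by
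\[
z_{q+\ell}=\sqrt K\,\norm{v_\ell}\,m_\ell^{-t/2}\,\frac{e_{\ell,0}}{h_{\ell,0}},\qquad
z_{q_i+\ell}=\sqrt K\,\norm{v_\ell}\,q_i^{-t/2}\Big(\frac{e_{\ell,i}}{h_{\ell,i}}-\frac{e_{\ell,i-1}}{h_{\ell,i-1}}\Big),\quad1\le i\le L_\ell .
\]
By (c), $\sum_j\norm{z_j}^2\le2K\varepsilon$. Let $\dom=\N$. For a chain index $j$, put $\varphi(j)=z_j/\norm{z_j}$ and $\nu(\{j\})=\norm{z_j}^2$. For every other $j$, put $\varphi(j)=j^{-\theta/2}e_j$ and, if $j\ge2$, $\nu(\{j\})=D_1j^{\theta-t}$. The remaining mass is placed at $j=1$. It is at least $D_1$, by the choice of $\varepsilon$.

This is an instance of \eqref{eq:model}. The unit vectors $u_j=\varphi(j)/\norm{\varphi(j)}$ are linearly independent and have dense span. Thus $k(j,j')=\ip{u_j}{u_{j'}}$ is a strictly positive definite kernel, and $g\mapsto(\ip g{u_j})_j$ is an isometry of $\cH$ onto $H_k$. Let $\Delta$ be the diagonal operator with entries $1$ at the finitely many chain indices and $j^{-\theta/2}$ elsewhere. Then $(Af)(j)=\ip{\Delta f}{u_j}=\ip f{\varphi(j)}$ defines a compact injective operator with $\norm A\le1$.

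\emph{Step 2: $\nu\in\cP(t,\kappa)$.} The operators $B_\nu$ and $P_m$ are block diagonal with respect to the spans of the chains and the remaining basis vectors. Both conditions in \eqref{eq:class} can therefore be checked block by block. They are immediate for the remaining basis vectors.

Fix a chain, omit its index $\ell$ from $h$, $v$ and $L$, and write $g=\sum_ic_ih_ie_{\ell,i}$. Then $\norm g\le\norm v\max_i|c_i|$ and
\[
\ip g{B_\nu g}=K\norm v^2\mathcal E(c),\qquad\mathcal E(c)=q_L^{-t}c_0^2+\sum_{i=1}^Lq_i^{-t}(c_i-c_{i-1})^2 .
\]
If $m<q+\ell$, there is nothing to check. Otherwise let $r\le L$ be the largest index with $q_r+\ell\le m$.

Suppose first that $g\in V_m$. If $r<L$, then $c_i=0$ for $i>r$, and the Cauchy--Schwarz inequality gives $\max_ic_i^2\le\mathcal E(c)\sum_{i=1}^{r+1}q_i^t$. If $r=L$, it gives $\max_ic_i^2\le\mathcal E(c)(q_L^t+\sum_{i=1}^Lq_i^t)$. In both cases $\max_ic_i^2\le2^{t+1}m^t\mathcal E(c)$. Hence $\ip g{B_\nu g}\ge D_1m^{-t}\norm g^2$.

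Suppose next that $g\perp V_m$ and $g\ne0$, so that $r<L$. The coefficient vector of $g-Q_mg$ is the unique minimizer of $\mathcal E$ with $c_{r+1},\dots,c_L$ held fixed. Clipping the free coefficients to the interval $[-|c_{r+1}|,|c_{r+1}|]$ does not increase $\mathcal E$. The free coefficients of the minimizer therefore lie in this interval. They are the coefficients of $-Q_mg$, so (b) gives
\[
\norm{Q_mg}\le\norm v\,|c_{r+1}|\le\frac{\norm v}{h_{r+1}}\norm g\le\varepsilon(2m)^\kappa\norm g\le D_2m^\kappa\norm g .
\]

\emph{Step 3: testing.} For $\pi\in\{-1,1\}^n$ let $f_\pi=c'\sum_\ell\pi_\ell v_\ell$. By (a),
\[
\norm{P_m^\perp f_\pi}^2\le c'^2C_0\sum_{i:\,2q_i\ge m+1}q_i^{-2s}\le(m+1)^{-2s}
\]
for a suitable $c'=c'(s,C_0)\in(0,1]$. Thus $f_\pi\in\Theta(s,1)$.

Let $\Prob_\pi$ be the law of the sample under $f_\pi$, and let $\pi$ and $\pi'$ differ only in coordinate $\ell$. The function $Av_\ell$ vanishes outside the point $q+\ell$, and $\ip{v_\ell}{B_\nu v_\ell}=K\norm{v_\ell}^2m_\ell^{-t}$. Under the first alternative in (d) we have $\sigma>0$ and
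\[
D_{KL}(\Prob_\pi,\Prob_{\pi'})=2c'^2\sigma^{-2}\ip{v_\ell}{B_\nu v_\ell}\le2KC_0 .
\]
Recall that $\int\min(d\Prob,d\Prob')\ge\frac12\exp(-D_{KL}(\Prob,\Prob'))$ \cite[Lemma 2.6]{Ts}. Under the second alternative, $\nu(\{q+\ell\})\le KC_0/N$, and also $\nu(\{q+\ell\})\le K\varepsilon\le1/2$. The two laws agree on the event that $q+\ell$ is not sampled, which has probability at least $e^{-2KC_0}$. In either case
\[
\int\min(d\Prob_\pi,d\Prob_{\pi'})\ge c'':=\tfrac12e^{-2KC_0}.
\]

Given an estimator $\hat f$, let $\hat\pi_\ell\in\{-1,1\}$ be the sign of $\ip{\hat f}{v_\ell}$. Put
\[
Y=\sum_\ell\norm{v_\ell}^2\mathbf 1\{\hat\pi_\ell\ne\pi_\ell\},\qquad S=\sum_\ell\norm{v_\ell}^2 .
\]
The $v_\ell$ are orthogonal, so $\norm{\hat f-f_\pi}^2\ge c'^2Y$. If $\pi$ is uniformly distributed, each sign is wrong with probability at least $c''/2$, so $\E Y\ge c''S/2$. Since $Y\le S$, it follows that $\Prob(Y\ge c''S/4)\ge c''/4$. This proves the claim for every $p>0$.
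\end{proof}

\subsection{Proof of the minimax lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Except for the logarithm in case (IV), we use chains of a common length $L$ with $h_{\ell,i}=n^{-1/2}q_i^{-s}$. Then (a) holds and $\norm{v_\ell}^2\asymp h_{\ell,0}^2=n^{-1}q^{-2s}$. Conditions (b) and (c) hold if
\[
S_1=q^{-s}\max_{1\le i\le L}q_i^{s-\kappa}\qquad\text{and}\qquad S_2=nq^{-2s}\sum_{i=0}^Lq_i^{2s-t}
\]
are below a sufficiently small constant, where $S_1=0$ if $L=0$. Condition (d) holds if
\begin{equation}\label{eq:d}
q^{-2s}\lesssim\sigma^2nq_L^t\qquad\text{or}\qquad N\lesssim q_L^t .
\end{equation}
Proposition~\ref{prop:chains} then gives a lower bound of order $q^{-s}$.

\emph{The case $s\le\kappa$.} Take $n=1$ and $L=\lceil\log_2(e+N_*)\rceil$. Then $q_L^t\ge N_*$, so \eqref{eq:d} holds. Moreover $S_1\le q^{-s}$. If $s<t/2$, then $S_2\lesssim q^{-t}$, and $q$ can be a large constant. If $s=t/2$, then $S_2=(L+1)q^{-2s}$, and we can take $q^{2s}\asymp L+1$. In both cases $q^{-s}\asymp\psi_N$.

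\emph{The case $s>\kappa$.} Let $0<\rho\le1$ and let $(a,b)$ be feasible. For a large dyadic constant $C_1$, put
\[
q=C_1[\rho^{-1/s}],\qquad n=[\rho^{-a}]\le q,\qquad q_L=\max\{q,[\rho^{-b}]\}.
\]
The implied constants in the following bounds on $S_1$ and $S_2$ do not depend on $C_1$. Since $b(s-\kappa)\le1$, we have $S_1\lesssim C_1^{-s}$. If $2s>t$ and $L\ge1$, then
\[
S_2\lesssim nq^{-2s}q_L^{2s-t}\lesssim C_1^{-2s}\rho^{2-a-(2s-t)b}\le C_1^{-2s}.
\]
Otherwise
\[
S_2\le(L+1)q^{1-t}\lesssim C_1^{1-t}\rho^{(t-1)/s}\log(e/\rho)\lesssim C_1^{1-t}.
\]
Fix $C_1$ so large that (b) and (c) hold. By \eqref{eq:d}, we obtain a lower bound of order $\rho$ whenever
\[
\rho^{2+a+tb}\le\sigma^2\qquad\text{or}\qquad N\le\rho^{-tb}.
\]
The pair $(0,1/(s-\kappa))$ is feasible because $\kappa\le t/2$, and it allows $\rho=N^{-(s-\kappa)/t}$. If $\sigma>0$, the pair of Lemma~\ref{lem:exponents} allows $\rho=\min\{1,\sigma^\beta\}$. The larger of these two bounds proves the theorem in cases (I)--(III). It also proves it in case (IV) when $\sigma=0$ or $\sigma\ge\sigma_0$, for any fixed $\sigma_0>0$.

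\emph{The logarithm in case (IV).} Here $s=t$, and chains of many different lengths are equally hard to detect, so we use them together. Let $0<\sigma<\sigma_0$ and $\rho=\omega(\sigma)$. By Lemma~\ref{lem:exponents} we can fix $b_1$ and $b_2$ with
\[
\frac1s<b_0<b_1<b_2<\frac1{s-\kappa}\le\frac2t .
\]
Let $\mathcal M$ be the set of dyadic numbers in $[\rho^{-b_1},\rho^{-b_2}]$, and let $J=|\mathcal M|$. For small $\sigma_0$ we have $J\asymp\log(1/\sigma)$, and so $\rho^4\asymp\sigma^2J$. Put $q=[\rho^{-1/s}]$. For each $m\in\mathcal M$ take $n_m=\lfloor\varepsilon'\rho^{-2}m^{-t}\rfloor$ chains with $m_\ell=m$ and
\[
h_{\ell,0}=\frac\rho{\sqrt{Jn_m}},\qquad h_{\ell,i}=\frac{q_i^{-s}}{\sqrt{n_m}}\Big(\frac{q_i}m\Big)^{s/4},\quad1\le i\le L_\ell .
\]
We choose first $\varepsilon'>0$ and then $\sigma_0$ sufficiently small. All limits below are as $\sigma\to0$ and are uniform in $m\in\mathcal M$.

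Since $tb_2<2$, we have $n_m\to\infty$. Since $tb_1>tb_0=2-1/s$, we have $\sum_mn_m\lesssim\rho^{-2+tb_1}=o(q)$. Also $q/m\le\rho^{b_1-1/s}\to0$. Thus we have a system of chains.

Condition (a) holds because $\sum_\ell h_{\ell,0}^2=\rho^2\le q^{-2s}$ and $\sum_{m\in\mathcal M,\,m\ge q_i}(q_i/m)^{s/2}\lesssim1$. Next,
\[
\sum_{i\ge1}h_{\ell,i}^2/h_{\ell,0}^2\lesssim J(q/m)^{s/2}\to0,
\]
so $\norm{v_\ell}\le2h_{\ell,0}$. Consequently
\[
\norm{v_\ell}/h_{\ell,i}\le2\rho J^{-1/2}q_i^{3s/4}m^{s/4},\qquad1\le i\le L_\ell .
\]
Since $\kappa\le s/2$ and $q_i\le m$, the right side is at most $2\rho m^{s-\kappa}q_i^\kappa$. As $\rho m^{s-\kappa}\le\rho^{1-b_2(s-\kappa)}\to0$, condition (b) holds. The sum in (c) is
\[
\lesssim q^{1-t}+\frac{\rho^2}J\sum_{m\in\mathcal M}n_mm^t\le q^{1-t}+\varepsilon',
\]
with a constant independent of $\varepsilon'$, so (c) holds. Finally,
\[
\norm{v_\ell}^2\lesssim\frac{\rho^4m^t}{\varepsilon'J}\lesssim\sigma^2m^t,
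\]
which is (d). Since $\sum_\ell\norm{v_\ell}^2\ge\rho^2$, Proposition~\ref{prop:chains} gives a lower bound of order $\omega(\sigma)$. Together with the bound $N^{-(s-\kappa)/t}$ above, this completes the proof.
\end{proof}

\begin{remark}\label{rem:counter}
Two-sided bounds $\lambda_m\asymp m^{-t}$ do not determine the rate for a fixed operator, even if $\kappa=0$. To see this, fix $0<\theta<\min\{s,\frac12,\frac{t-1}4\}$. For dyadic $q$ let $I_q=\{q,\dots,2q-1\}$. Choose an orthonormal basis $(w_j)_{j\in I_q}$ of $\operatorname{span}\{e_j:j\in I_q\}$ with $\ip{w_j}{e_q}=q^{-1/2}$. Define $Te_q=q^{-2\theta}e_q$, and $Te_j=q^{-\theta}e_j$ for the other $j\in I_q$. Let $\dom=\N$, $H_k=\ell^2$ and $(Af)(j)=\ip f{Tw_j}$.

If $\nu(\{j\})$ is proportional to $q^{4\theta-t}$ for $j\in I_q$, then $B_\nu$ is diagonal and $\lambda_m\asymp m^{-t}$. For suitable constants, the design class of \cite[Theorem 1.4]{H} is therefore nonempty.

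Now let $\nu\in\cP(t,0)$ be arbitrary, and put $S_q=\sum_{j\in I_q}\nu(\{j\})^{-1}$. The operator $B_\nu$ is block diagonal, and the inverse of its block on $I_q$ is $\sum_{j\in I_q}\nu(\{j\})^{-1}\,T^{-1}w_j\otimes T^{-1}w_j$. The diagonal entry of this inverse at $e_q$ is $q^{4\theta-1}S_q\le\lambda_{2q-1}^{-1}\lesssim q^t$. Its trace is at most $2q^{2\theta}S_q\lesssim q^{t+1-2\theta}$.

If $m+1$ is dyadic, each $\varphi(j)$ lies in $V_m$ or in $V_m^\perp$. On the event \eqref{eq:gram}, the vector $f_{m,N}-P_m\fd$ is then conditionally centred, with second moment at most $2\sigma^2\tr(P_mB_\nu P_m)^+\lesssim\sigma^2m^{t+1-2\theta}$. Fix $\delta>0$ and take $m\asymp N^{1/(2s+t+1-2\theta)}$. Since $\theta<s$, the probability that $\norm{Z-I}>\frac12$ decays faster than any power of $N$. With $R=2$ we obtain
\[
\norm{g_{m,N}^R-\fd}_{L^2}=O\big(N^{-s/(2s+t+1-2\theta)}\big),
\]
uniformly over $\cP(t,0)$ and $\Theta(s,1)$. This is faster than $N^{-s/(2s+t+1)}$.
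\end{remark}

\section{Conclusions}\label{sec:concl}

We have determined the worst-case minimax risk of the projection model over the whole range of smoothness, polynomial ill-posedness, growth of the projections, sample size and noise level. The two parameter restrictions of \cite{H} turn out to be of different kinds. The smoothness restriction can be dropped without changing the estimator or the rate. Boundedness of the projections cannot be dropped at the same rate, and \eqref{eq:psi} gives the exact cost of relaxing it.

Our estimator uses $\delta$, $p$ and the parameters of the source set and of the design class. We have not addressed their data-driven choice. Exponentially decaying $\lambda_m$ are also left open.

\end{document}
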